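\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{\sc Remark}[section]
\def\pr{\textsf{P}}
\def\ep{\textsf{E}}
\def\I{\mathbb{I}}
\def\F{\mathscr{F}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\title{On the Throughput of iSLIP under Uniform Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The iSLIP algorithm (McKeown, 1999) is a standard scheduler for input-queued switches and is widely credited with 100\% throughput under uniform traffic. However, this reputation rests on simulations and on the behavior of a switch whose queues never empty. In this paper, we show that the property fails for every number of ports $N\ge2$ and every number of iterations $k\ge 2$. There are independent, identically distributed Markov sources, with uniform rates and arbitrarily close to Bernoulli sources, under which the backlog tends to infinity almost surely from every initial state, at all loads $\rho$ in an interval $(\rho_0,1)$. We also obtain two results for Bernoulli sources. A perturbation of the uniform rates of size $(1-\rho)^{\kappa}$, for any $1<\kappa<2-2(N-1)/N^2$, makes the switch unstable near full load. With exactly uniform rates, the decay rate of any stationary queue length distribution is at most $(1-\rho)^{\kappa}$, whereas a fixed cyclic schedule attains the order $1-\rho$.
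\end{abstract}

\section{Introduction}

Input-queued crossbars are basic components of routers and of on-chip networks. With one first-in first-out queue at each input, a large crossbar can use only about 58.6\% of its capacity (Karol, Hluchyj and Morgan, 1987). With a separate queue for each input-output pair, maximum weight matching is stable whenever no port is overloaded (Tassiulas and Ephremides, 1992; McKeown, Mekkittikul {\em et al.}, 1999), but it is expensive to compute in every time slot. Practical switches therefore use a few iterations of a simple request-grant-accept procedure. The best known procedure of this kind is iSLIP (McKeown, 1999). For example, the Tiny Tera switch was designed around it, with four iterations for 32 ports (McKeown, Izzard {\em et al.}, 1997).

The main performance claim for iSLIP is that it achieves 100\% throughput for uniform traffic, and that additional iterations reduce the delay (McKeown, Izzard {\em et al.}, 1997; McKeown, 1999). The evidence consists of simulations with Bernoulli and bursty sources, and of the following observation. If all queues stay nonempty, the pointers of the algorithm fall into a cyclic schedule which serves every queue once in $N$ slots. Li, Panwar and Chao (2001) developed an argument of this type for the related dual round-robin scheduler. The observation does not involve the law of the arrivals, and the claim is often repeated for uniform admissible traffic in general; see, for instance, the introduction of Yuan and Guo (2026).

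Much less has been proved. When iSLIP is iterated until its matching is maximal, the work of Dai and Prabhakar (2000) gives rate stability at loads below $1/2$. In the other direction, iSLIP is known to be unstable for some unbalanced rates (Gunther, Christensen and Yoshigoe, 2004), and Chang, Lee and Jou (2002) pointed out that periodic traffic can trap its pointers in an inefficient cycle. To our knowledge, it has not been decided whether iSLIP is stable for all independent, symmetric random sources with uniform rates and load below one.

In this paper, we answer this question in the negative for every switch size and every number of iterations greater than one. Suppose that a cell has the same destination as the preceding cell at its input with probability $\sigma$, and otherwise chooses uniformly among the other destinations. Uniform Bernoulli traffic is the case $\sigma=1/N$. We prove that for every $0<\sigma<1/N$ the switch is unstable at all loads sufficiently close to one. For $\sigma=1/N$ we do not decide stability. We prove, however, that a perturbation of the rates which is negligible compared with the spare capacity causes instability, and that stationary queues, if they exist, have much heavier tails than under the cyclic schedule.

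As in the example of Chang, Lee and Jou (2002), the instability comes from a set of pointer states that the scheduler does not leave. With random arrivals, three difficulties arise: (i) this set must be closed under every arrival pattern; (ii) the loss of service is only of order $1-\rho$, so its coefficient has to be computed; and (iii) the slots in which several queues are nearly empty must have frequency $o(1-\rho)$. For (i) and (ii), we represent the scheduler exactly as an asynchronous round-robin tournament. For (iii), we remove the memory of the sources by solving Poisson's equation and then verify a drift condition (see Meyn and Tweedie, 1993, for both techniques). The resulting estimate is a quantitative discrete analogue of the boundary property of Reiman and Williams (1988). Powers of quadratic forms, from which our test function is built, are classical tools for reflected random walks (Fayolle, Malyshev and Menshikov, 1995).

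Section 2 defines the scheduler and the traffic. Section 3 contains the results for Markov sources, and Section 4 treats Bernoulli sources. Section 5 discusses the scope of the results. All proofs are collected in Section 6.

\section{The Framework for iSLIP Scheduling}

Consider a switch with $N\ge2$ inputs and $N$ outputs, both labelled by $\Z_N$. All congruences are modulo $N$. Let $Q_{ij}(t)$ be the number of cells at input $i$ destined for output $j$, counted after the arrivals and before the services of slot $t$. Let $A_{ij}(t)$ and $S_{ij}(t)$ be the indicators of an arrival and of a service at this queue. Then
$$Q_{ij}(t+1)=Q_{ij}(t)-S_{ij}(t)+A_{ij}(t+1).$$
Output $j$ has a grant pointer $g_j(t)\in\Z_N$, and input $i$ has an accept pointer $h_i(t)\in\Z_N$. In each slot, iSLIP with $k$ iterations works as follows (McKeown, 1999).
\begin{enumerate}
\item[1)] All inputs and outputs start unmatched.
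\item[2)] Each unmatched input $i$ sends a request to each unmatched output $j$ with $Q_{ij}(t)>0$.
\item[3)] Each output $j$ that receives a request grants the first requesting input in the order $g_j,g_j+1,\ldots$.
\item[4)] Each input $i$ that receives a grant accepts the first granting output in the order $h_i,h_i+1,\ldots$. The two are now matched.
\item[5)] Steps 2)--4) are performed $k$ times. One cell is then served for each matched pair.
\item[6)] For each pair $(i,j)$ matched in the \emph{first} iteration, $g_j$ becomes $i+1$ and $h_i$ becomes $j+1$. The other pointers are unchanged.
\end{enumerate}
Throughout the paper $k\ge2$.

The traffic has two parameters $\rho,\sigma\in(0,1)$. The inputs are independent of one another. In each slot an input receives one cell with probability $\rho$, independently of the past, and no cell otherwise. A new cell has the destination of the preceding cell at that input with probability $\sigma$, and each of the other destinations with probability
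$$p=\frac{1-\sigma}{N-1}.$$
We call this \emph{uniform Markov traffic}, and we write $\eps=1-\rho$. Every queue has arrival rate $\rho/N$, and the model is invariant under all permutations of the inputs and of the outputs.

The queue lengths, the pointers and the latest destination at each input form a countable Markov chain. Let $\F_t$ be the $\sigma$-field generated by the initial state and the arrivals up to slot $t$. We say that the switch is \emph{unstable} if
$$\sum_{i,j}Q_{ij}(t)\to\infty\quad\text{a.s., from every initial state.}$$

\begin{remark}
The case $\sigma>1/N$ describes bursty sources, while $\sigma<1/N$ describes sources that tend to interleave their flows. The \emph{cyclic schedule}, which connects input $i$ to output $t-i$ in slot $t$, offers service at rate $1/N$ to every queue. It is therefore stable for all $\sigma$ and all $\rho<1$.
\end{remark}

\section{Theoretical Properties}

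We first study an auxiliary system, the \emph{saturated switch}. Its off-diagonal queues $(i,j)$, $i\ne j$, are permanently nonempty. Its diagonal queues $(j,j)$ evolve as in Section 2 from arbitrary finite lengths. Its pointers start at $g_j(0)=h_j(0)=-j$.

Regard input $j$ and output $j$ together as player $j$ of a tournament. In round $s\in\Z$, player $j$ meets player $s-j$. If $s\equiv 2j$, the round is a \emph{bye} for $j$. The following proposition shows that the first iteration of iSLIP plays this tournament, whatever the arrivals are. A player uses a bye to serve its diagonal queue, and tries to skip the bye when that queue is empty.

\begin{proposition}\label{prop1}
In the saturated switch there are integers $r_j(t)$, with $r_j(0)=0$, which have the following properties. Put
$$K_t=\{j: r_j(t)\equiv 2j,\ Q_{jj}(t)=0\},\qquad e_j(t)=r_j(t)+\I\{j\in K_t\},\qquad o_j(t)\equiv e_j(t)-j.$$
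\begin{description}
\item[\rm (i)] $g_j(t)=h_j(t)\equiv r_j(t)-j$.
\item[\rm (ii)] If $s\equiv i+j$, then $e_i(t)>s$ if and only if $e_j(t)>s$. In particular, $|e_i(t)-e_j(t)|\le N-1$.
\item[\rm (iii)] In the first iteration, output $j$ grants input $i=o_j(t)$. If $e_i(t)=e_j(t)$, then $(i,j)$ and $(j,i)$ are matched in that iteration, and $r_j(t+1)=e_j(t)+1$. Otherwise neither input $j$ nor output $j$ is matched in that iteration, and $r_j(t+1)=r_j(t)$.
\end{description}
\end{proposition}

This representation lets us bound the service received by the off-diagonal queues. Define
$$\kappa_N=2-\frac{2(N-1)}{N^2}\in\Big[\frac32,2\Big).$$

\begin{theorem}\label{thm1}
Let $N\ge2$, $k\ge2$ and $0<\sigma\le1/N$. There are $\kappa\in(1,2)$ and $C<\infty$ such that, for all $0<\eps\le1/2$ and all $i\ne j$, the saturated switch satisfies
\begin{equation}\label{service}
\limsup_{T\to\infty}\frac1T\sum_{t<T}S_{ij}(t)\le\frac1N\Big(1-\frac{1-\sigma}{(N-1)\sigma}\,\eps\Big)+C\eps^{\kappa}\quad a.s.
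\end{equation}
The constant $C$ depends only on $N$, $\sigma$ and $\kappa$. If $\sigma=1/N$, any $\kappa\in(1,\kappa_N)$ may be taken.
\end{theorem}

The arrival rate is $(1-\eps)/N$, and $(1-\sigma)/((N-1)\sigma)$ exceeds one exactly when $\sigma<1/N$. This leads to our main result, which concerns the actual switch.

\begin{theorem}\label{thm2}
Let $N\ge2$, $k\ge2$ and $0<\sigma<1/N$. There is $\rho_0=\rho_0(N,\sigma)<1$ such that iSLIP is unstable under uniform Markov traffic for every $\rho\in(\rho_0,1)$. Further, from every initial state, with positive probability
\begin{equation}\label{growth}
\liminf_{t\to\infty}\frac{Q_{ij}(t)}{t}\ge\frac{1-N\sigma}{N(N-1)\sigma}\,\eps-C\eps^{\kappa}>0\quad\text{for all }i\ne j,
\end{equation}
where $C$ and $\kappa$ are as in Theorem \ref{thm1}.
\end{theorem}

\begin{corollary}
For $N\ge2$ and $k\ge2$, iSLIP does not achieve 100\% throughput under uniform traffic. For every $\delta>0$, this remains so within the class of independent, identically distributed sources for which, given the past, a new cell has each destination with probability within $\delta$ of $1/N$.
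\end{corollary}

\begin{remark}
The following informal count explains the threshold $1/N$. Suppose that all players are in the same round and that player $j$ finds its diagonal queue empty at its bye. Its grant is rejected, so its pointer stays in place. With probability about $p$, a cell for $(j,j)$ arrives in the next slot, and $j$ takes its bye one slot late. Each of the other $N-1$ players then waits for one slot, in which the second iteration serves that player's diagonal queue. Relative to the progress of the tournament, the diagonal thus gains $N-1$ services with probability $p$ and loses one with probability $1-p$. The mean gain $Np-1$ is positive when $\sigma<1/N$. The diagonal queues cannot be served faster than their cells arrive, so the other queues must be served more slowly than theirs arrive.
\end{remark}

This count is valid only while at most one diagonal queue is close to zero. To prove Theorem \ref{thm1}, we construct a test function $F$ of sublinear growth whose drift is at least
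$$c\,\I\{\text{two diagonal queues are short}\}-C\eps^{\kappa}.$$
Since $F$ cannot increase at a positive linear rate, the exceptional slots have frequency $O(\eps^\kappa)$.

\section{An extension to Bernoulli traffic}

We now take the arrivals to be independent over both slots and inputs. In each slot, input $i$ receives a cell for output $i$ with probability $\lambda_d>0$, a cell for each other output with probability $\lambda_o>0$, and no cell with the remaining probability. Every input and every output has load $\lambda_d+(N-1)\lambda_o$, which we assume to be less than one.

\begin{theorem}\label{thm3}
Let $N\ge2$, $k\ge2$ and $1<\kappa<\kappa_N$. There is $\eps_0>0$ such that iSLIP is unstable whenever
$$0<1-N\lambda_d<\eps_0\quad\text{and}\quad\lambda_o\ge\lambda_d+(1-N\lambda_d)^{\kappa}.$$
Further, from every initial state, with positive probability $\liminf_t Q_{ij}(t)/t\ge(\lambda_o-\lambda_d)/2$ for all $i\ne j$.
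\end{theorem}

Since $\kappa>1$, the theorem covers traffic in which every rate is below $1/N$, so that the cyclic schedule is stable. Such traffic is obtained from uniform Bernoulli traffic of load $\rho$ close to one by \emph{deleting} a fraction $o(1-\rho)$ of the diagonal cells. The next theorem concerns exactly uniform rates.

\begin{theorem}\label{thm4}
Let $N\ge2$, $k\ge2$, $1<\kappa<\kappa_N$ and $\lambda_d=\lambda_o=\rho/N$. For all $\rho<1$ sufficiently close to one, any stationary distribution $\pi$ of the switch satisfies
$$\liminf_{y\to\infty}\frac1y\log\pi(Q_{ij}\ge y)\ge-(1-\rho)^{\kappa}\quad\text{for all }i,j.$$
\end{theorem}

\begin{remark}
Under the cyclic schedule, the decay rate of the queue length is the positive root $\theta$ of $\big(1+\rho(e^{\theta}-1)/N\big)^N=e^{\theta}$, and $\theta\sim2N(1-\rho)/(N-1)$ as $\rho\to1$. So the description of heavily loaded iSLIP as a cyclic schedule fails for $k\ge2$, even under uniform Bernoulli traffic. The two decay rates differ by a power of $1-\rho$.
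\end{remark}

\section{Concluding Remarks}

We have shown that uniform rates, symmetry and independence of the sources do not guarantee the stability of iSLIP with two or more iterations. Two features of the algorithm combine to cause the failure. A rejected grant leaves the pointer at an empty queue, so that a late arrival can delay the whole schedule. The later iterations then give the slots freed by this delay to queues on the same diagonal as the late arrival. Our results include $k\ge N$, where every matching is maximal.

The results concern loads close to one, and we have not estimated $\rho_0$ numerically. They do not apply to $k=1$. They also leave open whether the switch with $k\ge 2$ is positive recurrent under exactly uniform Bernoulli traffic. At that point the first-order term in (\ref{growth}) vanishes, and an answer would require a finer analysis of the slots in which several queues are short. We do not claim that the exponent $\kappa_N$ is optimal.

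\section{Appendix: Proofs}

Below, $c$ and $C$ denote positive constants which may change from line to line and depend only on $N$, $\sigma$ and $\kappa$. We repeatedly use the strong law for martingales: the averages of bounded martingale differences tend to zero almost surely.

\bigskip
\noindent{\bf Proof of Proposition \ref{prop1}.}
Define $r_j$ recursively by the rule in (iii). We prove by induction on $t$ that (i) holds and that
\begin{equation}\label{inv}
r_i>s\iff r_j>s\qquad\text{whenever }i\ne j,\ s\equiv i+j.
\end{equation}
Both statements hold at $t=0$. Assume them at time $t$, and omit $t$ from the notation. A round $s$ as in (\ref{inv}) is not a bye for $i$ or $j$. Hence $e_j>s$ is equivalent to $r_j>s$, and likewise for $i$. This gives the equivalence in (ii), which is trivial when $i=j$. Taking $s\in[e_j,e_j+N-1]$ gives $e_i\le e_j+N-1$.

The only queue of output $j$ that can be empty is $(j,j)$. So by (i), output $j$ grants input $o_j$. Suppose that input $i$ receives a grant from output $j$. Put $s=e_j\equiv i+j$, $s'=e_i$ and $l=o_i$. We claim that $e_l=s'$.

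By (ii), $s'\le s$ and $e_l\le s'$. Since $e_j>s-1\equiv(i-1)+j$, (ii) gives $e_{i-1}>s-1\ge s'-1$. Since $s'-1\equiv(i-1)+l$, it then gives $e_l>s'-1$. The claim follows.

Hence $o_l=i$, that is, output $l$ also grants input $i$. If $i\notin K_t$, then $l=h_i$. If $i\in K_t$, then $h_i=i$ and $l=i+1$, while output $i$ grants input $i+1\ne i$. In both cases input $i$ accepts $l=o_i$. Thus the grant of $j$ is accepted if and only if $j=o_i$, and by the claim this is equivalent to $e_i=e_j$. The matched pairs are therefore exactly those with $e_i=e_j\equiv i+j$. This condition is symmetric in $i$ and $j$, which proves (iii).

If $j$ is matched, both of its pointers move to $o_j+1\equiv e_j+1-j$. So (i) holds at time $t+1$. Finally, for $i\ne j$ and $s\equiv i+j$, the truth value of $r_j>s$ changes exactly when $e_i=e_j=s$. The same is true of $r_i>s$, so (\ref{inv}) is preserved. $\Box$

\bigskip
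\noindent{\bf Proof of Theorem \ref{thm1}.}
The proof has four steps. We derive exact counting identities, describe the slots near which only one diagonal queue is empty, bound the frequency of the other slots, and take averages.

\medskip
\noindent\emph{Step 1. Counting identities.}
Let $U_t$ be the set of players left unmatched by the first iteration, and put
$$m(t)=\min_je_j(t),\qquad M_t=\{j:e_j(t)=m(t)\},\qquad \ell(t)=1-\big(m(t+1)-m(t)\big).$$
By Proposition \ref{prop1},
\begin{equation}\label{closed}
j\in M_t\ \Longrightarrow\ m(t)-j\in M_t\ \text{ and }\ j\notin U_t.
\end{equation}
Define
$$L_j(t)=\I\{j\in K_t\cap U_t\},\qquad Y_j(t)=\I\{j\in U_t,\ S_{jj}(t)=0\},\qquad R(t)=\sum_jL_j(t)A_{jj}(t+1),$$
and write $L=\sum_jL_j$, $Y=\sum_jY_j$.

If $j\notin U_t$, then $e_j$ increases by one or two in the next slot. If $j\in U_t$, then $e_j(t)\ge m(t)+1$ and
\begin{equation}\label{fall}
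e_j(t+1)=e_j(t)-L_j(t)A_{jj}(t+1),
\end{equation}
because a player who is at its bye with a nonempty diagonal queue is matched. It follows that
\begin{equation}\label{signs}
|\ell(t)|\le1,\qquad \ell(t)\le R(t)\le L(t),\qquad Y_j(t)\ge L_j(t).
\end{equation}

Among the rounds $0,\ldots,r_j(T)-1$, there are $r_j(T)/N+O(1)$ in each residue class. For $i\ne j$, those congruent to $i+j$ correspond to the first-iteration services of $(i,j)$. A later iteration can serve $(i,j)$ only if $|U_t|\ge2$. Since $r_j(T)=T-\sum_{t<T}\ell(t)+O(1)$,
\begin{equation}\label{off}
\sum_{t<T}S_{ij}(t)\le\frac1N\sum_{t<T}\big(1-\ell(t)\big)+\sum_{t<T}\I\{|U_t|\ge2\}+O(1),\qquad i\ne j.
\end{equation}
Next, let $J$ and $W$ be the numbers of slots $t<T$ with $j\in K_t\setminus U_t$ and with $j\in U_t$, respectively. Then $r_j(T)=T-W+J$. The queue $(j,j)$ is served $r_j(T)/N-J+O(1)$ times in first iterations and $W-\sum_{t<T}Y_j(t)$ times in later ones. Adding these numbers gives
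\begin{equation}\label{diag}
\sum_{t<T}S_{jj}(t)=\frac TN+\Big(1-\frac1N\Big)\sum_{t<T}\ell(t)-\sum_{t<T}Y_j(t)+O(1).
\end{equation}
The $O(1)$ terms are bounded by constants depending only on $N$.

\medskip
\noindent\emph{Step 2. Regular slots.}
Call a slot $t\ge3N$ \emph{regular} if there is a player $w$ such that $Q_{jj}(u)>0$ for all $j\ne w$ and all $u\in[t-3N,t+1]$. We show that, for regular $t$ and all $j$,
\begin{equation}\label{reg}
\ell(t)=R(t),\qquad |U_t|\le1,\qquad Y_j(t)=L_j(t),\qquad L_j(t)S_{jj}(t-1)=0.
\end{equation}
All times in this step lie in $[t-3N,t+1]$, where $K_u\subset\{w\}$.

Suppose first that $R(u)=0$, and write $m=m(u)$. Each $j\in M_u$ has $e_j(u+1)=m+1$, unless $j=w\in K_{u+1}$. In this exceptional case $m+1\equiv2w$, so by (\ref{closed}) the player $w-1\ne w$ also belongs to $M_u$. Together with (\ref{signs}), this shows that $m(u+1)=m+1$. Also, every $j\in M_u$ belongs to $M_{u+1}$, apart from the exception just described.

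Define $M_u'=M_u\cup\{w\}$ if $m(u)\equiv2w$ and $w-1\in M_u$, and $M_u'=M_u$ otherwise. We claim that
\begin{equation}\label{spread}
R(u)=0,\ j\in M_u'\ \Longrightarrow\ j,\ j+1\in M'_{u+1}.
\end{equation}
Let $j\in M_u$. Either $j\in M_{u+1}$, or $j=w$ is exceptional. In the latter case $m+1\equiv2w$ and $w-1\in M_{u+1}$, so $w\in M'_{u+1}$. Now consider $m-j\in M_u$. If $m-j\in M_{u+1}$, then $j+1\in M_{u+1}$ by (\ref{closed}). Otherwise $m-j=w$ is exceptional, and $j+1=w\in M'_{u+1}$. It remains to treat $j=w\in M_u'\setminus M_u$. Then $w-1\in M_u$, and $w+1\in M_u$ by (\ref{closed}). The cases already treated give $w,w+1\in M'_{u+1}$. This proves (\ref{spread}). Since $M'_u$ is never empty,
\begin{equation}\label{full}
R(\tau)=0\ \text{ for }u-N+1\le\tau\le u-1\ \Longrightarrow\ M_u'=\Z_N.
\end{equation}

Suppose next that $R(v-1)=1$. Then $w$ is at its bye in slot $v$ with a nonempty diagonal queue, and completes that round. Its next bye is $N$ rounds later, and $r_w$ increases by at most one in any slot $u$ with $w\notin K_u$. Hence
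\begin{equation}\label{quiet}
R(v-1)=1\ \Longrightarrow\ K_u=\emptyset\ \text{ for }v\le u\le v+N-1.
\end{equation}

Let $u\in[t-2N,t]$ and $L_w(u)=1$. By (\ref{quiet}), the hypothesis of (\ref{full}) holds. So all players other than $w$ lie in $M_u$, and $m(u)\equiv2w$. As $e_w(u)\equiv2w+1$, Proposition \ref{prop1} (ii) gives $e_w(u)=m(u)+1$. By (\ref{fall}) we conclude that
\begin{equation}\label{stall}
R(u)=1\ \Longrightarrow\ U_u=\{w\},\quad m(u+1)=m(u),\quad w\in M_{u+1}.
\end{equation}
We have now proved $\ell(t)=R(t)$ for both possible values of $R(t)$.

We next show that
\begin{equation}\label{one}
|U_u|\le1\quad\text{and}\quad w\notin U_u\setminus K_u,\qquad u\in\{t-1,t\}.
\end{equation}
Assume first that $R(\tau)=0$ for $u-N\le\tau\le u-1$. Then $M'_{u-1}=M'_u=\Z_N$, so $U_u\subset\{w\}$. If $w\in U_u$, then $m(u)\equiv2w$. Hence $m(u-1)\not\equiv2w$ and $w\in M_{u-1}$. It follows that $r_w(u)=m(u)<e_w(u)$, that is, $w\in K_u$.

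Otherwise $R(v-1)=1$ for some $v\in[u-N+1,u]$. By (\ref{quiet}), $K_\tau=\emptyset$ for $v\le\tau\le u$. By (\ref{stall}), $w\in M_v$, so $w$ stays in $M_\tau$ up to time $u$, and $w\notin U_u$. For $v\le\tau\le u$, the outputs matched in the first iteration of slot $\tau-1$ point to distinct inputs in slot $\tau$. They grant these inputs because $K_\tau=\emptyset$. Every input that receives a grant is matched, so $|U_\tau|\le|U_{\tau-1}|$. Since $|U_{v-1}|=1$, (\ref{one}) follows.

If $U_t=\{j\}$ with $j\ne w$, the second iteration serves $(j,j)$, and $Y_j(t)=L_j(t)=0$. This is where we use $k\ge2$. If $U_t=\{w\}$, then $Y_w(t)=L_w(t)=1$ by (\ref{one}). Finally, let $L_w(t)=1$. A first-iteration service of $(w,w)$ in slot $t-1$ would give $r_w(t)\equiv2w+1$, contrary to $w\in K_t$. A service in a later iteration would give $w\in U_{t-1}\setminus K_{t-1}$, contrary to (\ref{one}). So (\ref{reg}) is proved.

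\medskip
\noindent\emph{Step 3. The drift condition.}
We show that
\begin{equation}\label{rare}
\limsup_{T\to\infty}\frac1T\,\#\{t<T:\ t\text{ is not regular}\}\le C\eps^{\kappa}\quad a.s.
\end{equation}
Let $\chi_j(t)$ be the indicator that the latest cell to arrive at input $j$ up to slot $t$ had destination $j$. Put $d=p-\sigma\in[0,1)$, so that $p=(1+d)/N$. Then
\begin{align}
\ep[A_{jj}(t+1)|\F_t]&=\rho\big(p-d\chi_j(t)\big)=\frac\rho N-\rho d\Big(\chi_j(t)-\frac1N\Big),\label{arr}\\
\ep[\chi_j(t+1)-\chi_j(t)|\F_t]&=-\rho(1+d)\Big(\chi_j(t)-\frac1N\Big).\nonumber
\end{align}
Thus a multiple of $\chi_j$ solves Poisson's equation for the arrivals, and
$$\xi_j(t+1)=A_{jj}(t+1)-\frac\rho N-\frac{d}{1+d}\big(\chi_j(t+1)-\chi_j(t)\big)$$
is a bounded martingale difference. Given $\F_t$, the variables $\xi_j(t+1)$, $j\in\Z_N$, are independent. A cell for output $j$ and a cell for another output give values of $\xi_j$ that differ by $1/(1+d)\ge1/2$, and each of these events has conditional probability at least $\sigma/2$. So the conditional variances $\nu_j$ lie in an interval $[\underline\nu,\overline\nu]\subset(0,\infty)$ which does not depend on $\eps$. When $\sigma=1/N$, they are all equal.

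For a large constant $H$, define
$$z_j(T)=H+Q_{jj}(0)+\sum_{t<T}\Big[\xi_j(t+1)+G_j(t)-\frac\eps N\Big],\qquad G_j=Y_j-\Big(1-\frac1N\Big)\ell.$$
This process is adapted and has bounded increments. By (\ref{diag}), $|z_j(t)-H-Q_{jj}(t)|\le C_0$, where $C_0$ depends only on $N$. We take $H\ge2C_0$, so that $z_j\ge H/2$. By (\ref{signs}) and (\ref{arr}), in every slot, regular or not,
\begin{equation}\label{push}
G_j\ge L_j-\Big(1-\frac1N\Big)R,\qquad \Big(1-\frac1N\Big)\ep[R(t)|\F_t]\le\beta L(t),\qquad \beta=\frac{1-\sigma}N<\frac1N.
\end{equation}

For $2\le n\le N$, fix $b=b_n>\beta/(1-n\beta)$. For a set $I\subset\Z_N$ of size $n$, put
$$x=x_I=\sum_{j\in I}z_j,\qquad V=\sum_{j\in I}z_j^2+bx^2,\qquad f=f_I=\frac{V^{1-\kappa/2}}{2-\kappa},$$
where $\kappa\in(1,2)$ is chosen below. On the positive orthant $V$ is comparable to $x^2$. By homogeneity, the derivatives of $f$ of order $q\le3$ are bounded by $Cx^{2-\kappa-q}$. For $j\in I$,
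$$\partial_jf=V^{-\kappa/2}(z_j+bx)>0,\qquad \partial_j^2f=V^{-\kappa/2}\Big[1+b-\kappa\frac{(z_j+bx)^2}{V}\Big].$$
By the choice of $b$, for $i\in I$,
\begin{equation}\label{first}
\partial_if-\beta\sum_{j\in I}\partial_jf=V^{-\kappa/2}\Big[z_i+\big(b(1-n\beta)-\beta\big)x\Big]\ge c\,x^{1-\kappa}.
\end{equation}
We choose $\kappa$ so that, for all $I$,
\begin{equation}\label{second}
\sum_{j\in I}\nu_j\,\partial_j^2f\ge c\,x^{-\kappa}.
\end{equation}
To see that this is possible, note that $(z_j+bx)^2\le(1+b)(z_j^2+bx^2)$ and $V\le(1+nb)\sum_{j\in I}z_j^2$. Hence
$$V^{\kappa/2}\sum_{j\in I}\nu_j\,\partial_j^2f\ge(1+b)\Big[\underline\nu\,\frac{n-1}{1+nb}-(\kappa-1)n\overline\nu\Big],$$
which is positive for $\kappa$ close to one.

When $\sigma=1/N$, we use instead the equality of the $\nu_j$ and the bound $\sum_{j\in I}(z_j+bx)^2\le(1+nb)V$. These give (\ref{second}) whenever $\kappa<n(1+b)/(1+nb)$. As $b$ decreases to $\beta/(1-n\beta)$, this ratio tends to $n-n(n-1)\beta$, where now $\beta=(N-1)/N^2$. The limit is concave in $n$. It equals $\kappa_N$ at $n=2$ and $2-1/N\ge\kappa_N$ at $n=N$. So any $\kappa\in(1,\kappa_N)$ is allowed, with suitable $b_n$.

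We now estimate the drift of $f$. Write $z=z(t)$ and $\xi=\xi(t+1)$. For large $H$, all the intermediate points used below lie in the positive orthant, and their values of $x_I$ are within a factor two of $x=x_I(t)$. In the Taylor expansion of $f(z+\xi)$, the linear terms and the mixed quadratic terms have conditional mean zero. So by (\ref{second}), for large $H$,
$$\ep[f(z+\xi)-f(z)|\F_t]\ge\frac12\sum_{j\in I}\nu_j\,\partial_j^2f(z)-Cx^{-\kappa-1}\ge c\,x^{-\kappa}.$$
By the mean value theorem, there is a point $z^*$ at bounded distance from $z$ such that
\begin{align*}
f(z(t+1))-f(z+\xi)&=\sum_{j\in I}\partial_jf(z^*)\Big(G_j-\frac\eps N\Big)\\
&\ge\sum_{j\in I}\partial_jf(z)\Big[L_j-\Big(1-\frac1N\Big)R\Big]-CLx^{-\kappa}-C\eps x^{1-\kappa}.
\end{align*}
Here we first used $\partial_jf(z^*)>0$ and (\ref{push}), and then replaced $z^*$ by $z$, using $R\le L$. Take conditional expectations, apply (\ref{push}) and (\ref{first}), and fix $H$ large enough. We obtain
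\begin{equation}\label{driftI}
\ep[f_I(z(t+1))|\F_t]-f_I(z)\ge c\,x_I^{-\kappa}-C\eps x_I^{1-\kappa}+x_I^{1-\kappa}\Big[c\sum_{i\in I}L_i-C\sum_{i\notin I}L_i\Big],
\end{equation}
with the same $c$ and $C$ for all $I$. Put $\Theta=3C/c$ and
$$F=\sum_{|I|\ge2}\Theta^{|I|}f_I.$$
If $i\notin I$ and $L_i=1$, then $z_i\le2H\le2x_I$, so $x_{I\cup\{i\}}^{1-\kappa}\ge x_I^{1-\kappa}/3$. Thus, in the drift of $F$, the negative term containing $L_i$ for the set $I$ is dominated by the positive term containing $L_i$ for the set $I\cup\{i\}$. Each positive term is used at most once. Moreover, separating the cases $x\le c/(2C\eps)$ and $x>c/(2C\eps)$ gives
$$c\,x^{-\kappa}-C\eps x^{1-\kappa}\ge\frac c2\,x^{-\kappa}-C'\eps^{\kappa}.$$
Let $E_t$ be the event that at least two diagonal queues have length at most $3N$ at time $t$. On $E_t$, some pair $I$ has $x_I\le4H+6N$. We arrive at the drift condition
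\begin{equation}\label{drift}
\ep[F(z(t+1))|\F_t]-F(z(t))\ge c\,\I\{E_t\}-C\eps^{\kappa}.
\end{equation}
Since $\kappa>1$, the increments of $F(z(t))$ are bounded, and $F(z(T))=O(T^{2-\kappa})=o(T)$. Summing (\ref{drift}) and applying the strong law, we find that the slots in which $E_t$ occurs have upper frequency at most $C\eps^\kappa$. If $t\ge3N$ is not regular, then two different diagonal queues are each empty at some time within $3N$ slots of $t$. A queue changes by at most one per slot, so $E_t$ occurs. This proves (\ref{rare}).

\medskip
\noindent\emph{Step 4. Averages.}
Write $\langle X\rangle=T^{-1}\sum_{t<T}X(t)$. Let $\delta_T$ denote any quantity with $\limsup_T|\delta_T|\le C\eps^\kappa$ a.s. The services of a diagonal queue cannot exceed its initial length plus its arrivals, which have rate $\rho/N$. Summing (\ref{diag}) over $j$ therefore gives
$$\langle Y\rangle\ge\eps+(N-1)\langle\ell\rangle-o(1).$$
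By (\ref{reg}) and (\ref{rare}), $\langle L\rangle=\langle Y\rangle+\delta_T$ and $\langle\ell\rangle=\langle R\rangle+\delta_T$. By (\ref{arr}) and the strong law,
$$\langle R\rangle=\rho p\langle L\rangle-\rho d\sum_j\langle L_j\chi_j\rangle+o(1).$$
Suppose that $t$ is regular and $L_j(t)\chi_j(t)=1$. Then $Q_{jj}(t)=0$ and $S_{jj}(t-1)=0$, so $A_{jj}(t-1)=A_{jj}(t)=0$. The latest cell at input $j$ had destination $j$, so this input received no cell at all in slots $t-1$ and $t$. Such slots have frequency $\eps^2\le\eps^\kappa$. Hence $\langle L_j\chi_j\rangle=\delta_T$, and
$$\langle\ell\rangle\ge\rho p\big(\eps+(N-1)\langle\ell\rangle\big)+\delta_T.$$
Since $1-(N-1)\rho p=\sigma+\eps(1-\sigma)\ge\sigma$, it follows that
$$\liminf_{T\to\infty}\langle\ell\rangle\ge\frac{\rho p\,\eps}{\sigma+\eps(1-\sigma)}-C\eps^\kappa\ge\frac p\sigma\,\eps-C'\eps^\kappa.$$
Also $\langle\I\{|U|\ge2\}\rangle=\delta_T$, by (\ref{reg}) and (\ref{rare}). Substituting these two estimates in (\ref{off}) gives (\ref{service}). $\Box$

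\bigskip
\noindent{\bf Proof of Theorem \ref{thm2}.}
Choose $\rho_0\ge1/2$ so that the lower bound in (\ref{growth}), which we denote by $\gamma$, is positive for all $\rho\in(\rho_0,1)$. For an integer $B$, let $\mathscr S_B$ be the set of states with
$$g_j=h_j=-j,\qquad Q_{jj}=0,\qquad Q_{ij}\ge B\quad(i\ne j).$$
We first show that the backlog can escape from $\mathscr S_B$, and then that $\mathscr S_B$ can be reached from every state.

Start the switch in $\mathscr S_B$. Run beside it the saturated switch with empty diagonal queues and the same arrivals, and denote the services of the latter by $S^{*}_{ij}$. The two switches make the same decisions as long as the off-diagonal queues of the actual switch are nonempty. By Theorem \ref{thm1} and the ergodic theorem for the sources,
$$X_{ij}(T)=\sum_{t<T}\big(A_{ij}(t+1)-S^{*}_{ij}(t)\big)$$
satisfies $\liminf_T X_{ij}(T)/T\ge\gamma>0$ a.s. for $i\ne j$. So $\inf_{T,\,i\ne j}X_{ij}(T)>-\infty$ a.s. The law of this infimum depends on the initial state only through the finitely many possible vectors of latest destinations. We may therefore fix $B$ such that it exceeds $-B$ with probability at least $1/2$, from every state in $\mathscr S_B$. On this event the two switches agree forever, and (\ref{growth}) holds.

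Every finite sequence of arrivals with at most one cell per input and slot has positive probability. It suffices to find one such sequence that leads to $\mathscr S_B$. Let $P_s$ be the arrival pattern in which each input $i$ receives a cell for output $s-i$. Say that the switch is \emph{aligned at} $s$, at the end of a slot, if its diagonal queues are empty and $g_j=h_j\equiv s-j$ for all $j$. We use three moves.

(a) A nonempty switch serves at least one cell per slot, so it empties if no cells arrive. The pattern $P_{-1}$ then aligns it at $0$.

(b) Suppose that the switch is aligned at $s$ and receives $P_s$. Each output $j$ grants input $s-j$. These inputs are distinct, so all grants are accepted. The queue lengths return to their previous values, and the switch is aligned at $s+1$.

(c) Let $i\ne j$, and suppose that the switch is aligned at $s\equiv2i$. Send $P_s$, but give the cell of input $i$ the destination $j$. Each output $l\ne i$ grants input $s-l\ne i$, whose pointer is at $l$, and is accepted. Input $i$ and output $i$ stay unmatched in all iterations, since $(i,i)$ is empty. Now send $P_{s+1}$. Output $i$ passes over the empty queue $(i,i)$ and grants input $i+1\equiv s+1-i$. Every other output $l$ grants input $s+1-l$. All grants are accepted. The switch is aligned at $s+2$, and the only net change in the queues is one additional cell in $(i,j)$.

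After move (a), repeated use of (b) and (c) puts $B$ cells in each off-diagonal queue and aligns the switch at a multiple of $N$. If no cell arrives in the next slot, the state in that slot belongs to $\mathscr S_B$.

Hence (\ref{growth}) has positive probability from every state. No state can then be recurrent, so each state is visited only finitely often, almost surely. Only finitely many states have total backlog below a given level. Therefore $\sum_{i,j}Q_{ij}(t)\to\infty$ a.s. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{thm3}.}
The services in the saturated switch depend on the traffic only through the diagonal arrivals. These have the same law as under uniform Markov traffic with $\sigma=1/N$ and $\rho=N\lambda_d$. Fix $\kappa'\in(\kappa,\kappa_N)$. By Theorem \ref{thm1}, the upper service rate of each off-diagonal queue is almost surely at most
$$\lambda_d+C(1-N\lambda_d)^{\kappa'}\le\lambda_d+\tfrac12(1-N\lambda_d)^{\kappa}\le\lambda_o-\tfrac12(\lambda_o-\lambda_d),$$
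provided that $\eps_0$ is small. The arrival rate of such a queue is $\lambda_o$. Every arrival pattern with at most one cell per input again has positive probability. So the proof of Theorem \ref{thm2} applies with $\gamma=(\lambda_o-\lambda_d)/2$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{thm4}.}
Here the state consists of the queue lengths and the pointers. A cyclic relabelling of the inputs preserves the model, so we may assume $i\ne j$. Fix $\kappa'\in(\kappa,\kappa_N)$, and put $\eps=1-\rho$ and $\eta=\eps^{\kappa'}$. Let $\pr$ refer to the uniform traffic, and $\pr'$ to the Bernoulli traffic with
$$\lambda_o=\frac\rho N+\eta,\qquad\lambda_d=\frac\rho N-(N-1)\eta,$$
which also has load $\rho$. For small $\eps$,
$$\lambda_o-\lambda_d=N\eta\ge\big(\eps+N(N-1)\eta\big)^{\kappa'}=(1-N\lambda_d)^{\kappa'},$$
so Theorem \ref{thm3} applies to $\pr'$ with exponent $\kappa'$. Choose a state $x$ with $\pi(x)>0$. There is then $q>0$ such that
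$$\pr'_x\big(Q_{ij}(T)\ge\eta T/2\big)\ge q\quad\text{for all large }T.$$

Under $\pr'$, the log-likelihood ratio of $\pr'$ to $\pr$ for the arrivals in $T$ slots is a sum of $NT$ independent, identically distributed bounded terms. Their mean is a relative entropy, which is at most the corresponding $\chi^2$-divergence
$$\frac{(N-1)^2\eta^2+(N-1)\eta^2}{\rho/N}\le2N^3\eta^2.$$
So the likelihood ratio is at most $\exp(3N^4\eta^2T)$, with $\pr'$-probability tending to one. By stationarity and a change of measure, for all large $T$,
$$\pi\big(Q_{ij}\ge\eta T/2\big)\ge\pi(x)\,\pr_x\big(Q_{ij}(T)\ge\eta T/2\big)\ge\frac{q\,\pi(x)}2\exp(-3N^4\eta^2T).$$
Taking $T=\lceil2y/\eta\rceil$ gives
$$\liminf_{y\to\infty}\frac1y\log\pi(Q_{ij}\ge y)\ge-6N^4\eps^{\kappa'}\ge-\eps^{\kappa}$$
when $\eps$ is small enough. $\Box$

\bigskip
\begin{center}
REFERENCES
\end{center}
\footnotesize
\begin{enumerate}
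\renewcommand{\labelenumi}{[\arabic{enumi}]}

\item Chang, C.-S., Lee, D.-S. and Jou, Y.-S. (2002). Load balanced Birkhoff--von Neumann switches, part I: one-stage buffering. \textit{Computer Communications} \textbf{25}, 611-622.

\item Dai, J. G. and Prabhakar, B. (2000). The throughput of data switches with and without speedup. \textit{Proceedings of IEEE INFOCOM} \textbf{2}, 556-564.

\item Fayolle, G., Malyshev, V. A. and Menshikov, M. V. (1995). \textit{Topics in the Constructive Theory of Countable Markov Chains}. Cambridge University Press.

\item Gunther, N. J., Christensen, K. J. and Yoshigoe, K. (2004). Characterization of the burst stabilization protocol for the RR/RR CICQ switch. arXiv:cs/0403029.

\item Karol, M., Hluchyj, M. and Morgan, S. (1987). Input versus output queueing on a space-division packet switch. \textit{IEEE Transactions on Communications} \textbf{35}, 1347-1356.

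\item Li, Y., Panwar, S. and Chao, H. J. (2001). On the performance of a dual round-robin switch. \textit{Proceedings of IEEE INFOCOM} \textbf{3}, 1688-1697.

\item McKeown, N. (1999). The iSLIP scheduling algorithm for input-queued switches. \textit{IEEE/ACM Transactions on Networking} \textbf{7}, 188-201.

\item McKeown, N., Izzard, M., Mekkittikul, A., Ellersick, W. and Horowitz, M. (1997). The Tiny Tera: a packet switch core. \textit{IEEE Micro} \textbf{17}, 26-33.

\item McKeown, N., Mekkittikul, A., Anantharam, V. and Walrand, J. (1999). Achieving 100\% throughput in an input-queued switch. \textit{IEEE Transactions on Communications} \textbf{47}, 1260-1267.

\item Meyn, S. P. and Tweedie, R. L. (1993). \textit{Markov Chains and Stochastic Stability}. Springer, London.

\item Reiman, M. I. and Williams, R. J. (1988). A boundary property of semimartingale reflecting Brownian motions. \textit{Probability Theory and Related Fields} \textbf{77}, 87-97.

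\item Tassiulas, L. and Ephremides, A. (1992). Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \textit{IEEE Transactions on Automatic Control} \textbf{37}, 1936-1948.

\item Yuan, X. and Guo, A. (2026). From MWM to iSLIP: a linear-algebraic tutorial on input-queued switch scheduling. arXiv:2606.14771.

\end{enumerate}

\end{document}
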